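\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{subsection}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[subsubsection]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PU}{\mathrm{PU}}
\newcommand{\PSO}{\mathrm{PSO}}

\begin{document}
\title{On the smooth locus of admissible loci and affine Schubert varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

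\begin{abstract}
We determine the smooth locus of the admissible locus in a partial affine flag variety, for every reductive group, every parahoric level and every characteristic. The case of absolutely special level is the theorem of Evens--Mirkovi\'c and Pappas--Zhou. For arbitrary affine Schubert varieties we bound the codimension of a smooth orbit. The proofs reduce to rank one by passing to torus fixed points. The same idea classifies the regular local models of abelian type at odd primes.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The first question to ask about a Schubert variety is where it is smooth. For affine flag varieties this question has arithmetic content. The special fiber of a local model of a Shimura variety with parahoric level is a union of affine Schubert varieties, the admissible locus of Kottwitz and Rapoport, see \cite{PRS}. Its smooth locus tells us along which Kottwitz--Rapoport strata the reduction is smooth.

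At special level the admissible locus is a single Schubert variety in a twisted affine Grassmannian. For split complex groups, Evens and Mirkovi\'c \cite{EM} proved that its smooth locus is the open orbit, see also \cite{MOV}. Haines and Richarz \cite{HR} conjectured the same for all absolutely special vertices. Besson and Hong \cite{BH} proved most cases. Pappas and Zhou \cite{PZhou} gave a uniform proof, and noted that the result carries over to tamely ramified groups in positive characteristic. The statement fails at the other special vertices of odd unitary groups, as Richarz discovered \cite[Proposition 4.16]{Arz}; see also \cite{BH}. Less is known at other levels. Haines \cite[\S 8]{Hai} treats Iwahori level for split groups, and He, Pappas and Rapoport \cite{HPR} decide, for tame groups, when a local model is smooth everywhere.

In this paper we remove the hypotheses on the level, the group and the characteristic. Let $k$ be an algebraically closed field and $G$ a connected reductive group over $F=k(\!(t)\!)$. Let $S$ be a maximal split torus with centralizer $T$, Weyl group $W_0$ and relative root system $\Phi$, and put $I=\mathrm{Gal}(F^{\rm sep}/F)$. A point $x$ of the apartment of $S$ gives a parahoric group scheme $\calG_x$. We write $P_x=L^+\calG_x$ and $\Fl_x=LG/P_x$. For $\mu\in X_*(T)_I$, the \emph{admissible locus} is the reduced subscheme
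$$
\calA_{x,\mu}=\bigcup_{\nu\in W_0\mu}\overline{P_xt^\nu}\subset \Fl_x .
$$

The simple factors of $G_{\ad}$ with non-reduced root system are the groups $\Res_{K/F}\PU_{2n+1}$; we call them \emph{odd unitary}. A special vertex is \emph{absolutely special} if no root of its reductive quotient is divisible in $\Phi$. We identify the apartment of an odd unitary factor with $\R^n$ so that $X_*(T)_I$ acts through $\Z^n$, the Weyl group acts by signed permutations, and the origin is special but not absolutely special.

Let $\lambda\in X_*(T)_I$ be congruent to $\mu$ modulo the coroot lattice. We call $\lambda$ \emph{good} (for $x$ and $\mu$) if one of the following holds on each simple factor of $G_\ad$:
\begin{itemize}
\item[(O)] $\lambda$ agrees with an element of $W_0\mu$.
\item[(E)] The factor is odd unitary, $\lambda$ is obtained from an element of $W_0\mu$ by replacing one coordinate $\pm1$ by $0$, and $x_j\in\Z$ for every $j$ with $\lambda_j=0$.
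\end{itemize}
Our main result is the following.

\begin{thm}\label{thm:adm}
The smooth locus of $\calA_{x,\mu}$ is the union of the orbits $P_xt^\lambda$ with $\lambda$ good. In particular, it is the union of the open orbits if $G_\ad$ has no odd unitary factor, or if $x$ is absolutely special.
\end{thm}

The group may be wildly ramified, and the Schubert varieties need not be normal, cf.\ \cite{HLR}. The theorem shows that exotic smooth strata also occur at many non-special levels, see \S\ref{ex:unitary}.

The theorem of Pappas--Zhou also extends to all Schubert varieties. Let $\Sigma$ be the \'echelonnage root system, let $\Sigma_x\subset\Sigma$ consist of the roots parallel to a wall through $x$, and let $W_x\subset W_0$ be the Weyl group of $\Sigma_x$. Put $\delta(x)=\frac12|\Sigma\setminus\Sigma_x|$, which vanishes exactly when $x$ is special. Let $n_G$ be the sum of the relative ranks of the odd unitary factors.

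\begin{thm}\label{thm:schubert}
Let $x,x'$ be points of the apartment and let $X$ be the closure of a $P_x$-orbit in $\Fl_{x'}$.
\begin{enumerate}
\item Every $P_x$-orbit in the smooth locus of $X$ has codimension at most $\delta(x)+\delta(x')+2n_G$. The term $2n_G$ can be omitted if $x$ or $x'$ is absolutely special.
\item If $x'$ is absolutely special, the smooth locus of $X$ consists of at most $[W_0:W_x]$ orbits.
\end{enumerate}
\end{thm}

Both parts reduce to \cite[Theorem 1.1]{PZhou} when $x=x'$ is absolutely special, and the bounds are attained (Remark \ref{rem:sharp}). For example, an Iwahori Schubert variety in the affine Grassmannian of a split group has at most $|W_0|$ smooth torus fixed points, whatever its dimension. The closest earlier work is by Kuttler--Lakshmibai \cite{KL} on the affine Grassmannian of type $A$, and by Boe--Graham \cite{BG}, who find all singular loci in type $\widetilde A_2$.

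Theorem \ref{thm:adm} gives the smooth locus of a local model, and one can go on to ask when the local model is regular. Now let $F$ be the completed maximal unramified extension of a $p$-adic field, with $p>2$. Let $G=\Res_{K/F}H$, where $K/F$ is any finite extension and $H$ is adjoint, absolutely simple and tamely ramified. Let $\mu$ be a minuscule cocharacter with reflex field $E$, which is non-trivial on exactly $m\geq1$ geometric factors. We describe the facet of $x$ by its set of vertices, numbered as in Bourbaki.

\begin{thm}\label{thm:regular}
The local model of $(\calG_x,\mu)$ is regular but not smooth if and only if, up to isomorphism, one of the following holds.
\begin{enumerate}
\item $m=1$, $H$ is split, and the type, coweight and facet are one of
\begin{gather*}
(A_{n-1},\omega_1,\text{not a vertex}),\quad (A_{n-1},\omega_i,\{0,1\}),\quad (B_n,\omega_1,\{0,n\}),\\
(C_n,\omega_n,\{0,1\}),\quad (D_n,\omega_1,\{0,n\}),\quad (D_n,\omega_n,\{0,1\}).
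\end{gather*}
\item $m=1$, $H$ is split, and they are $(B_n,\omega_1,\{n\})$ or $(C_n,\omega_n,\{1\})$ with $n\ge2$.
\item $m=1$, and either $H$ is the non-split $\PSO_{2n+2}$ with $n\geq2$, $\mu=\omega_1$ and facet $\{0\}$ or $\{0,n\}$, or $H=\PU_6$ with signature $(3,3)$ and $x$ special.
\item $H=\PGL_n$, the non-trivial components of $\mu$ are all $\omega_1$, and $[K:F]=m[E:F]$. Moreover, either $m=2$ and the facet is $\{0\}$ or $\{0,1\}$, or $m=3$, $n=2$ and the facet is $\{0\}$.
\end{enumerate}
\end{thm}

List (1) is the list of semi-stable local models in \cite{HPR}. Some of the other models have been computed before, notably the quadrics \cite[\S12]{HPR} and the Hilbert modular cases \cite{DP}, \cite{Pa}; the point of the theorem is that the list is complete. The hypotheses cover all Shimura data of abelian type at odd primes. The integral models of \cite{KPZ} are therefore regular in all the listed cases.

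Let us indicate the method. If a variety is smooth at a fixed point, so is the fixed locus of any subtorus. This principle underlies pattern avoidance \cite{BB}, \cite{BP}, and it enters the second proof in \cite{PZhou}. We apply it to the kernel of a single root. The fixed loci are then images of Schubert varieties of rank one. Their equivariant multiplicities, in the sense of \cite{Ku} and \cite{Br}, are binomial coefficients, so they are smooth only very near the top. This replaces both the classification of minimal degenerations and the search for a tangent vector along the Cartan, and it does not depend on the characteristic. To show that the exotic points are smooth, we build a chart out of Eichler transformations.

Section 2 contains the rank one analysis. Sections 3, 4 and 5 prove Theorems \ref{thm:adm}, \ref{thm:schubert} and \ref{thm:regular} respectively.

\section{Root curves and fixed loci in partial affine flag varieties}

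We first fix notation and recall standard facts, for which we refer to \cite{BT}, \cite[\S8]{PR} and \cite{Ri}.

\subsection{}\label{ss:roots}
We identify the reduced apartment with the real span $V$ of $\Sigma^\vee$, with a special vertex as origin. The affine roots are the functions $a=\alpha+n$ with $\alpha\in\Sigma$ and $n\in\Z$, and $s_a$ is the reflection in the wall $a=0$. We call $a$ and $-a$ \emph{parallel} to $\alpha$. We normalize $t^\lambda$ so that it acts on $V$ as translation by $\lambda$.

For $\alpha\in\Sigma$, let $S_\alpha\subset S$ be the subtorus of codimension one killed by $\alpha$. Let $G_\alpha$ be the simply connected cover of the derived group of its centralizer. This group is $\Res_{K/F}\SL_2$ or $\Res_{K/F}\SU_3$. For $a=\alpha+n$, we define a morphism $u_a$ from $\A^1$ to the loop group of the root group $U_\alpha$, such that $u_a(1)$ fixes exactly the half-apartment $a\geq0$.

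In the first case $U_\alpha(F)=K$ and $u_a(r)=rc$ for a suitable $c$. In the second case there is a separable quadratic extension $K'/K$ with
$$
U_\alpha(F)=\{(c,c')\in K'\times K' \mid c'+\bar c'+c\bar c=0\}.
$$
For every second wall parallel to $\alpha$ one can take $c=0$, and we put $u_a(r)=(0,rc')$. We call these walls \emph{double}. For the remaining walls we put $u_a(r)=(rc,r^2c')$.

The constant torus $S_k\subset LG$ will also be denoted by $S$. The map $u_a$ is $S$-equivariant for a root $\chi_a\in\Phi$ which is a positive multiple of $\alpha$. This root is divisible exactly when the wall is double. On an odd unitary factor, $\Sigma$ consists of the roots $\pm e_i\pm e_j$ and $\pm2e_j$, the coroot of $2e_j$ is $e_j$, and the double walls are those on which one coordinate is an integer.

For $r\neq0$ we have
\begin{equation}\label{eq:bruhat}
u_a(r)=u'\dot s_au'',
\end{equation}
where $\dot s_a$ lifts $s_a$, and $u',u''\in U_{-\alpha}(F)$ fix the half-apartment $a\leq0$.

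\subsection{}\label{ss:cells}
We always work in one connected component of some $\Fl_{x'}$. Its $S$-fixed points are identified, by $w\mapsto wx'$, with an orbit of the affine Weyl group in $V$. In particular $t^\lambda$ becomes $x'+\lambda$.

Let $b$ be a general point of an alcove, so that $P_b$ is an Iwahori group. Let $y$ be a fixed point. List the affine roots with $a(b)>0>a(y)$ as $a_1,\dots,a_\ell$, in the order in which the segment from $b$ to $y$ meets their walls. Then
\begin{equation}\label{eq:cell}
\A^\ell\longrightarrow P_by,\qquad (r_i)\mapsto u_{a_1}(r_1)\cdots u_{a_\ell}(r_\ell)y
\end{equation}
is an $S$-equivariant isomorphism. It is the open chart of a Demazure resolution. We will use the following facts.

\begin{itemize}
\item[(a)] For $a(y)<0$, let $e_a$ be the tangent vector at $y$ of the \emph{root curve} $r\mapsto u_a(r)y$. The $e_a$ are linearly independent. Indeed, it suffices to consider finitely many of the same weight, and these are tangent to coordinate axes in \eqref{eq:cell} for a distant $b$.
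\item[(b)] The tangent space $T_y(P_xy)$ has as a basis the $e_a$ with $a(x)\geq0>a(y)$. The fixed points of $P_xy$ form the orbit $W_xy$, where $W_x$ acts with center $x$.
\item[(c)] Call $y\to s_ay$ a \emph{step} if $a(x)<0$ and $a(y)<0$. Then $y\in\overline{P_xz}$ if and only if a sequence of steps leads from $y$ into $W_xz$. This is the Bruhat order. A step increases the distance from $x$, so it changes the orbit.
\item[(d)] Schubert varieties are unibranch, since Demazure resolutions have connected fibers; see \cite[Proposition 9.7]{PR} and \cite[Lemma 4.4]{FHLR}.
\end{itemize}

\subsection{}
Fix $b$. For a fixed point $z$ and $\alpha\in\Sigma$, let $Z_\alpha(z)$ be the reduced closure of $(P_bz)^{S_\alpha}$. By \eqref{eq:cell}, this fixed locus is the coordinate subspace given by the $a_i$ parallel to $\alpha$. It is therefore the isomorphic image of an Iwahori orbit for $G_\alpha$.

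\begin{prop}\label{prop:fixed}
Let $X\subset\Fl_{x'}$ be a finite union of closures of $P_b$-orbits, and suppose $X$ is smooth at a fixed point $y$. For each $\alpha$, exactly one irreducible component $Z_\alpha$ of $X^{S_\alpha}$ contains $y$. It has the form $Z_\alpha(z)$ and is smooth at $y$. Moreover $T_yX=\bigoplus_{\alpha>0}T_yZ_\alpha$.
\end{prop}
\begin{proof}
As a set, $X^{S_\alpha}$ is the union of the $Z_\alpha(z)$ for $z\in X^S$. The fixed scheme of a torus acting on a smooth variety is smooth, and its tangent space is the space of invariants \cite{Iv}. This gives the assertions on $Z_\alpha$. Since $X^S$ is finite, it also shows that $T_yX$ has no zero weight. The other weights lie in $\Phi$, because $T_y\Fl_{x'}$ is a quotient of $\mathrm{Lie}\,G(F)$.
\end{proof}

\subsection{}\label{ss:rankone}
We now describe $Z=Z_\alpha(z)$. Its dimension $\ell$ is the number of integers strictly between $\alpha(b)$ and $\alpha(z)$. Assume $\ell\geq1$, and let $v$ be the one of these integers closest to $\alpha(b)$. Write
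$$
|\alpha(z)-v|=\ell-1+\theta,\qquad 0<\theta\leq1 .
$$
Put $\varepsilon=0$ if $\theta=1$ and $\varepsilon=1$ otherwise. Thus $\varepsilon=0$ exactly when $\alpha\in\Sigma_z$.

The Demazure variety $\widetilde Z$ of $G_\alpha$ is an $\ell$-fold iterated $\mathbb P^1$-bundle with a proper birational map to $Z$. Its fixed points are galleries on a line, indexed by signs $(\sigma_1,\dots,\sigma_\ell)$. Put $v_1=v$ and $v_{i+1}=v_i+\sigma_i$. The gallery maps to the point $y\in z+\R\alpha^\vee$ with
\begin{equation}\label{eq:endpoint}
\alpha(y)=v_\ell+\theta\sigma_\ell ,
\end{equation}
and the tangent weights of $\widetilde Z$ there are the $\chi_a$ for $a=\sigma_i(v_i-\alpha)$, $1\le i\le\ell$. In particular the fixed points of $Z$ are symmetric about the wall $\alpha=v$.

Let $W^\alpha$ be the group generated by the reflections in the walls parallel to $\alpha$. The following special case of \eqref{eq:endpoint} will be used in \S3. Suppose $z=x+\nu$ with $\alpha(\nu)=\ell$ a positive integer, and take $b$ close to $x$ with $\alpha(b)<\alpha(x)$. Then $\dim Z=\ell$ and
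\begin{equation}\label{eq:inside}
y\in Z\quad\text{for all } y\in W^\alpha z\text{ with }|\alpha(y)-\alpha(x)|<\ell .
\end{equation}
If $\alpha(x)\in\Z$, then $v=\alpha(x)$. If not, the condition $\alpha(b)<\alpha(x)$ is unnecessary.

\begin{prop}\label{prop:rankone}
Suppose $Z$ is smooth at a fixed point $y$. Then the weights of $T_yZ$ are the $\chi_a$, where $a$ is parallel to $\alpha$, $a(y)<0$ and $s_ay\in Z$. Moreover one of the following holds.
\begin{enumerate}
\item[(i)] $\varepsilon=0$ and $|\alpha(y)-v|=\ell$, or $\varepsilon=1$ and $|\alpha(y)-v|>\ell-2$.
\item[(ii)] The wall $\alpha=v$ is double and $\ell=2+\varepsilon$. If $\varepsilon=0$, then $\alpha(y)=v$.
\end{enumerate}
\end{prop}
\begin{proof}
By \eqref{eq:endpoint} there are exactly $\ell$ affine roots $a$ as in the statement. If $\varepsilon=1$, their walls are consecutive. If $\varepsilon=0$, they become consecutive after adding the wall through $y$. Each of their root curves lies in $Z$, because $Z$ is stable under the Iwahori group of $G_\alpha$. This is clear if $a(b)>0$, and it follows from \eqref{eq:bruhat} if $a(b)<0$. The first assertion now follows from \S\ref{ss:cells}(a).

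For a smooth fixed point $q$ of an $S$-variety, let $\mathrm{Eu}(q)$ be the product of the tangent weights. Equivariant multiplicities are compatible with proper birational maps \cite[\S\S4.2, 4.3]{Br}, so
\begin{equation}\label{eq:localization}
\frac1{\mathrm{Eu}(y)}=\sum_{q\in \widetilde Z^S,\ q\mapsto y}\frac1{\mathrm{Eu}(q)} .
\end{equation}
Let $\chi\in\Phi$ be an indivisible root proportional to $\alpha$. Let $h$ be the number of double walls among $v_1,\dots,v_\ell$. It does not depend on the gallery, since the parity of $v_i$ does not. Let $h'$ be the number of double walls among the $\ell$ walls of the previous paragraph.

By \eqref{eq:endpoint}, a gallery maps to $y$ exactly when $\sigma_1+\dots+\sigma_{\ell-\varepsilon}$ has a prescribed value and, if $\varepsilon=1$, the sign $\sigma_\ell$ does too. So there are $\binom{\ell-\varepsilon}{j}$ such galleries for some $j$, and they all have the same number of minus signs. Hence all terms on the right of \eqref{eq:localization} are equal, with $\mathrm{Eu}(q)=\pm2^h\chi^\ell$. Since $\mathrm{Eu}(y)=\pm2^{h'}\chi^\ell$, we obtain
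$$
\binom{\ell-\varepsilon}{j}=2^{h-h'} .
$$
If there are no double walls parallel to $\alpha$, the right side is $1$. Otherwise double and non-double walls alternate, so $h\leq\lceil\ell/2\rceil$ and $h'\geq\lceil\ell/2\rceil-1$. Thus the binomial coefficient is $1$ or $2$.

If it is $1$, then $\sigma_1=\dots=\sigma_{\ell-\varepsilon}$, which gives (i). If it is $2$, then $\ell=2+\varepsilon$, $\sigma_1+\sigma_2=0$, and both inequalities above are equalities. For $\varepsilon=0$ we get $\alpha(y)=v$ and $h'=0$. So the walls $v\pm1$ are not double, and $v$ is. For $\varepsilon=1$ we get $h=2$, so again $v$ is double.
\end{proof}

\section{The smooth locus of admissible loci}

\subsection{}\label{ss:adm}
Write $\calA=\calA_{x,\mu}$. By \S\ref{ss:cells}(b), the orbit of $x+\nu$ has dimension $\sum_{\alpha>0}|\alpha(\nu)|$. So $\calA$ has pure dimension $d=\sum_{\alpha>0}|\alpha(\mu)|$. The set of good elements is stable under $W_x$.

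Let $C$ be the convex hull of $W_0\mu$ in $V$. For a step $y\to y'$ in a wall parallel to $\alpha$, the vector $y-x$ lies between $y'-x$ and $s_\alpha(y'-x)$. Hence
\begin{equation}\label{eq:convex}
y-x\in C\quad\text{for every fixed point $y$ of }\calA .
\end{equation}
If $\alpha(\nu)=0$ and $x+\nu+\alpha^\vee\in\calA$, then $x+\nu\in\calA$ by \eqref{eq:inside}. Applying this once for each factor of type (E), we find
\begin{equation}\label{eq:conj}
x+w\lambda\in\calA\quad\text{for all good $\lambda$ and all }w\in W_0 .
\end{equation}

For a good $\lambda$, let $J_1,\dots,J_s$ be its sets of vanishing coordinates in the factors of type (E), and let $J$ be their union. For $j\in J$ the elements $\lambda\pm e_j$ are good, and are of type (O) on the factor of $j$. We claim that
\begin{equation}\label{eq:codim}
d-\sum_{\alpha>0}|\alpha(\lambda)|=2|J| .
\end{equation}
Indeed, replace $\lambda$ by $\lambda+e_j$ with $j\in J_i$. The root $2e_j$ adds $2$ to the sum, and so does the pair $e_j\pm e_l$ for each other $l\in J_i$. If $\lambda_l\neq0$, this pair adds $|\lambda_l+1|+|\lambda_l-1|-2|\lambda_l|=0$.

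\begin{prop}\label{prop:steps}
Let $\lambda$ be good and $y=x+\lambda$. The only steps from $y$ inside $\calA$ are $y\to y\pm e_j$ with $j\in J$. The point $y$ lies on exactly one irreducible component of $\calA$.
\end{prop}
\begin{proof}
Let $y\to y'=s_ay$ be a step in $\calA$, with $a=\alpha+n$. By \eqref{eq:convex}, the polytope $C$ contains
$$
y'-x=\lambda+|a(y)|\alpha^\vee\quad\text{and}\quad s_\alpha(y'-x)=\lambda-|a(x)|\alpha^\vee .
$$
The point $\lambda$ lies strictly between them, so every face of $C$ containing $\lambda$ contains both. On a factor of type (O), $\lambda$ is a vertex. On a factor of type (E), $\lambda$ lies on the face with vertices $\lambda\pm e_j$, $j\in J_i$. Hence $\alpha$ involves only the coordinates in one $J_i$. These coordinates of $y$ are integers, so $|a(y)|$ is a positive integer. The only non-zero lattice points in the convex hull of the $\pm e_j$ are its vertices. Thus $y'=y\pm e_j$.

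By \S\ref{ss:cells}(c) and induction on $s$, every component through $y$ contains a point $y\pm e_{j_1}\pm\dots\pm e_{j_s}$ with $j_i\in J_i$. These points lie in open orbits. They all lie in the same one, because $W_x$ contains the signed permutations of each $J_i$.
\end{proof}

\begin{prop}\label{prop:smooth}
Let $\lambda$ be good. Then $\calA$ is smooth at $y=x+\lambda$, and all weights of $T_y\calA/T_y(P_xy)$ vanish on $\lambda$.
\end{prop}
\begin{proof}
Fix $i$ and put $n=|J_i|$. The roots involving only the coordinates in $J_i$ belong to a Levi subgroup. The simply connected cover of its derived group is $G_i=\Res_{K/F}\SU_{2n+1}$, defined by a quadratic extension $K'/K$. We use the following model of $G_i$. Let $(U_i,\omega)$ be a symplectic $k$-vector space of dimension $2n$, and choose $\iota\in K'^\times$ with $\bar\iota=-\iota$. On the orthogonal sum $(K'\otimes_kU_i)\oplus K'e$, take the hermitian form $h$, linear in the first variable, with $h(e,e)=1$ and $h=\iota\omega$ on $U_i$.

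Then $\Sp(U_i)\subset LG_i$, and a maximal torus of $\Sp(U_i)$ gives a maximal split torus of $G_i$. The Weyl group of $\Sp(U_i)$ fixes a unique point of the corresponding apartment, and the root groups of $\Sp(U_i)$ fix it too. The long root groups consist of elements of the form $(0,c')$. So this point lies on double walls, that is, it has integer coordinates. The maximal torus of $G_i$ acts through all translations in $\Z^n$. We may therefore arrange that the point is $(x_j)_{j\in J_i}$. Let $P_i\subset LG_i$ be its parahoric group. It contains $\Sp(U_i)$ and maps into $P_x\cap P_y$.

For $(c,c')$ with $c'+\bar c'+c\bar c=0$ and $\xi\in U_i$, define the Eichler transformation
$$
\mathcal E_i(\xi)\colon\ \eta\mapsto\eta+c\,h(\eta,\xi)\,e+\bigl(c'h(\eta,\xi)-\bar c\,h(\eta,e)\bigr)\xi .
$$
We have $h(\xi,\xi)=h(\xi,e)=0$, and a direct expansion shows that $\mathcal E_i(\xi)$ is unitary and unipotent. Thus $\mathcal E_i\colon U_i\to LG_i$ is a morphism, and $\mathcal E_i(g\xi)=g\mathcal E_i(\xi)g^{-1}$ for $g\in\Sp(U_i)$.

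Let $\xi_0$ be a weight vector corresponding to $e_j$. As $(c,c')$ varies, $\mathcal E_i(\xi_0)$ runs through the root group of $2e_j\in\Sigma$. Replacing $\xi_0$ by $r\xi_0$ replaces $(c,c')$ by $(rc,r^2c')$. The wall of the step $y\to y+e_j$ is not double. So we can choose $(c,c')$ with $\mathcal E_i(r\xi_0)=u_a(r)$, where $a$ is the affine root of this step. By equivariance, $\mathcal E_i$ restricts on the $2n$ weight lines to root morphisms for the $2n$ steps $y\to y\pm e_l$, $l\in J_i$. The group $\Sp(U_i)$ is transitive on $U_i\setminus\{0\}$, so \eqref{eq:bruhat} gives
$$
\mathcal E_i(\xi)y\in P_i(y+e_j)\quad\text{for all }\xi\neq0 .
$$
The same holds for any fixed point with the same $J_i$-coordinates as $y$.

Let $X$ be the component of $\calA$ through $y$, and let $a_1,\dots,a_N$ be the affine roots with $a(x)\geq0>a(y)$. The groups $G_i$ commute with each other. Hence we get a morphism
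$$
\psi\colon\A^N\times\prod_iU_i\to X,\qquad (r,\xi)\mapsto u_{a_1}(r_1)\cdots u_{a_N}(r_N)\,\mathcal E_1(\xi_1)\cdots\mathcal E_s(\xi_s)\,y .
$$
Its source has dimension $d$ by \eqref{eq:codim}. Its differential at $0$ sends a basis to vectors $e_a$ for distinct $a$. So $\psi$ is unramified at $0$, and hence dominant. A dominant morphism of varieties is \'etale at each point where it is unramified and the target is unibranch \cite[18.10.1]{EGA}. By \S\ref{ss:cells}(d), $X$ is smooth at $y$, and so is $\calA$ by Proposition \ref{prop:steps}. The normal weights are multiples of the $e_j$ with $j\in J$, and these vanish on $\lambda$.
\end{proof}

\begin{prop}\label{prop:down}
Let $\lambda$ be good, $\alpha(\lambda)>0$, and let $y\in W^\alpha(x+\lambda)$ satisfy $|\alpha(y)-\alpha(x)|<\alpha(\lambda)$. Suppose $\calA$ is smooth at $y$. Then $\alpha(\lambda)=2$, $y=x+\lambda-\alpha^\vee$, and $x$ lies on a double wall parallel to $\alpha$.
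\end{prop}
\begin{proof}
Put $z=x+\lambda$ and $\ell=\alpha(\lambda)$, and choose $b$ as in \eqref{eq:inside}. Then $Z=Z_\alpha(z)$ has dimension $\ell$ and contains $y$. By Proposition \ref{prop:smooth} and \S\ref{ss:cells}(b), the space $(T_z\calA)^{S_\alpha}$ has dimension $\ell$. Hence $Z$ is an irreducible component of $\calA^{S_\alpha}$. By Proposition \ref{prop:fixed}, it is the only component through $y$, and it is smooth at $y$.

Suppose $\alpha(x)\notin\Z$. The point $z'=x+s_\alpha\lambda=z-\ell\alpha^\vee$ lies in $\calA$ by \eqref{eq:conj}. By \eqref{eq:inside} applied to $-\alpha$, the variety $Z_\alpha(z')$ also has dimension $\ell$ and contains $y$. So it equals $Z$. This is impossible, since the dense cells of the two varieties are disjoint.

Therefore $\alpha(x)=v$ and $\varepsilon=0$. As $|\alpha(y)-v|<\ell$, we are in case (ii) of Proposition \ref{prop:rankone}.
\end{proof}

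\subsection{} We can now prove the main theorem.

\begin{proof}[Proof of Theorem \ref{thm:adm}]
Every orbit contains a fixed point. By Proposition \ref{prop:smooth}, it remains to show that a smooth fixed point $y$ has the form $x+\lambda'$ with $\lambda'$ good. We use induction on the codimension of $P_xy$. The claim is clear for the open orbits. Otherwise there is a step $y\to s_ay$ in $\calA$, say with $a=\alpha+n$. The smooth locus is open and $P_x$-stable, so it contains $s_ay$. By induction $s_ay=x+\lambda$ with $\lambda$ good. Moreover
$$
|\alpha(y)-\alpha(x)|<|a(y)|+|a(x)|=\alpha(\lambda).
$$
By Proposition \ref{prop:down}, $\alpha=\pm2e_j$ lies in an odd unitary factor, $\lambda_j=\pm1$, and $y=x+\lambda'$, where $\lambda'$ is obtained from $\lambda$ by replacing $\lambda_j$ by $0$.

Suppose $\lambda$ has type (E) on this factor, and choose $l$ in the factor with $\lambda_l=0$. Put $\beta=e_j+e_l$. Then $\lambda'+\beta^\vee$ is good and $\beta(\lambda')=0$. Proposition \ref{prop:down}, applied to $\lambda'+\beta^\vee$ and $\beta$, produces a double wall parallel to $\beta$. There is no such wall.

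So $\lambda$ has type (O) on this factor. For each $l$ in the factor with $\lambda'_l=0$, the element $\lambda'+e_l$ is good. Proposition \ref{prop:down}, applied to $\lambda'+e_l$ and $2e_l$, gives $x_l\in\Z$. Hence $\lambda'$ is good.
\end{proof}

\begin{remark}\label{rem:smooth}
Suppose $G_\ad$ is simple and $\mu$ is not central. Then $\calA$ is smooth if and only if either $x$ is special and $\mu$ is minuscule for $\Sigma$, or $G_\ad$ is odd unitary, $x\in\Z^n$ and $\mu\in W_0e_1$. Indeed, smoothness means that the closed orbit contains $x+\lambda$ for a good $\lambda$. Such an orbit is closed when no wall strictly separates $x$ from $x+\lambda$. This happens exactly when $\lambda$ is central, or $\lambda$ is minuscule and $x$ is special. Thus the classifications of \cite{HR} and \cite[Theorem 1.2]{HPR} persist for wild groups and at all levels.
\end{remark}

\subsection{Example: odd unitary groups}\label{ex:unitary}
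Let $G=\PU_{2n+1}$ and $\mu=(1^r,0^{n-r})$ with $1\leq r\le n$, which corresponds to the signature $(r,2n+1-r)$. The smooth locus is larger than the union of the open orbits exactly when at least $n-r+1$ coordinates of $x$ are integers. The additional strata have codimension $2(n-r+1)$.

For $r=1$ this forces $x$ to be special, and we recover Richarz's example. For $r=n$ it only requires $x$ to lie on one double wall. For instance, take $n=r=2$ and $x=(\frac14,0)$. The admissible locus has two components, and besides the two open orbits its smooth locus contains exactly the orbits of $t^{(1,0)}$ and $t^{(-1,0)}$.

\section{Smooth points of arbitrary Schubert varieties}

\subsection{} Let $X\subset\Fl_{x'}$ be as in Theorem \ref{thm:schubert} and let $y$ be a smooth fixed point. Take $b$ close to $x$. For $\alpha>0$ let $Z_\alpha$ be as in Proposition \ref{prop:fixed}. If $\ell=\dim Z_\alpha$ is positive, we attach $v$ and $\varepsilon$ to it as in \S\ref{ss:rankone}. Then $\varepsilon=1$ exactly when $\alpha\notin\Sigma_y$, and $\delta(y)=\delta(x')$.

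If $\alpha\notin\Sigma_x$, then $|\alpha(x)-v|<1$. If $\alpha\in\Sigma_x$, we claim that $v=\alpha(x)$. The parahoric group of $G_\alpha$ at $x$ is connected, so it preserves the component $Z_\alpha$. The finite set $Z_\alpha^S$ is therefore symmetric about both walls $\alpha=\alpha(x)$ and $\alpha=v$, and the claim follows.

\begin{proof}[Proof of Theorem \ref{thm:schubert}]
(1) By Proposition \ref{prop:fixed} and \S\ref{ss:cells}(b), the codimension of $P_xy$ is $\sum_{\alpha>0}c_\alpha$, where
$$
c_\alpha=\ell-\#\{a\text{ parallel to }\alpha\mid a(x)\geq0>a(y)\}.
$$
We may assume $\ell\geq1$. In case (i) of Proposition \ref{prop:rankone}, we have $\alpha(y)\neq v$, and at least $\ell-1-\varepsilon$ integers lie strictly between $v$ and $\alpha(y)$. All the corresponding walls separate $x$ from $y$. If $\alpha\in\Sigma_x$, the wall $\alpha=v$ is counted as well. Hence $c_\alpha\leq\varepsilon$ if $\alpha\in\Sigma_x$, and $c_\alpha\leq1+\varepsilon$ otherwise.

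In case (ii) we have $c_\alpha\leq\ell=2+\varepsilon$. This case can occur only for the $n_G$ positive roots parallel to double walls. Summing over $\alpha$ gives the bound. If $x$ is absolutely special, then the wall $\alpha=v$ contains $x$, so it is not double. If $x'$ is absolutely special, then so is $y$, and in case (ii) it would lie on a double wall. So case (ii) does not occur under either assumption.

(2) Here $\varepsilon=0$ and we are in case (i) for every $\alpha$. So $y$ is an end point of $Z_\alpha^S$, and all other points of this set lie on the same side of $y$ as $b$ does. By Proposition \ref{prop:rankone}, every weight of $T_yX$ is positive on $b-y$. This vector is regular, because $y$ is special.

Let $\mathcal C(y)$ be the set of Weyl chambers on which all weights of $T_yX$ are positive. We have shown that it is not empty. For a cocharacter in such a chamber, the attracting set of $y$ is open in $X$. Since $X$ is irreducible, the sets $\mathcal C(y)$ for distinct smooth fixed points are disjoint. The union of the $\mathcal C(y)$ over the fixed points of one $P_x$-orbit is stable under $W_x$, so it contains at least $|W_x|$ chambers. There are $|W_0|$ chambers in all.
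\end{proof}

\begin{remark}\label{rem:sharp}
Suppose the facets of $x$ and $x'$ have a common special vertex $o$ in their closures. Let $\mu$ be regular and let $X\subset\Fl_{x'}$ be the preimage of $\overline{P_ot^\mu}\subset\Fl_o$. The smooth locus of $X$ contains the preimage of $P_ot^\mu$. This preimage consists of $[W_0:W_x][W_0:W_{x'}]$ orbits, and the smallest has codimension $\delta(x)+\delta(x')$. The term $2n_G$ is attained by the case $r=1$ of \S\ref{ex:unitary}. We do not know whether $[W_0:W_x][W_0:W_{x'}]$ bounds the number of smooth orbits for all $x,x'$ when $n_G=0$.
\end{remark}

\section{Regular local models}

\subsection{}\label{ss:lm}
We turn to the setting of Theorem \ref{thm:regular}. Let $M$ be the local model and $\calG=\calG_x$. We call the conjugates of $\mu$ in $X_*(T)$ the \emph{weights}, and we write $\bar\lambda\in X_*(T)_I$ for the image of a weight $\lambda$. We use the following properties of local models; see \cite[Lecture 21]{SW} and \cite{AGLR}, together with the constructions in \cite{PZhu}, \cite{Lev}, \cite{HPR} and \cite[\S3]{KPZ}.

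\begin{itemize}
\item[(M1)] $M$ is a normal, flat, projective $\calO_E$-scheme with a $\calG$-action. Its generic fiber is the flag variety of type $\mu$. Its special fiber is equivariantly isomorphic to $\calA_{x,\bar\mu}$ for a group over $k(\!(t)\!)$ with the same affine roots, and $P_x$ acts on it through $\calG_k$.
\item[(M2)] Local models are functorial in the pair $(\calG,\mu)$, compatibly with the inclusion $M(k)\subset G(F)/\calG(\calO_F)$. Up to base change to the reflex field, they commute with products and depend only on the adjoint pair. If $m=1$, then $M$ is the local model of $H$ over $K$.
\end{itemize}

The non-regular locus of $M$ is closed and $\calG(\calO_F)$-stable. So $M$ is regular if it is regular at one point of the closed orbit of its special fiber. The same holds for smoothness. By Remark \ref{rem:smooth}, none of the models in Theorem \ref{thm:regular} is smooth.

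Let $D\subset S$ be a closed subgroup, which we extend to a diagonalizable subgroup of $\calG$. Let $L$ be the identity component of its centralizer in $G$. For a weight $\lambda$, let $M_L$ be the local model of $(L,\lambda)$ at the point $x$.

\begin{prop}\label{prop:levi}
The map $M_L\to M$ is finite and birational onto an irreducible component of $M^D$.
\begin{enumerate}
\item If $M$ is regular, then $M_L$ is regular and is a connected component of $M^D$.
\item Suppose $M_L$ is regular and its image contains an $S$-fixed point $y$ of the closed orbit $O$. If $(T_yO)^D=0$ and $\dim O+\dim M_L=\dim M$, then $M$ is regular.
\end{enumerate}
\end{prop}
\begin{proof}
On generic fibers, the map is an isomorphism onto a connected component of the fixed locus. It has finite fibers on $k$-points, since the parahoric subgroup of $L$ has finite index in $L(F)\cap\calG(\calO_F)$. This proves the first sentence.

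(1) At a fixed closed point, the completed local ring of $M$ has a regular system of parameters consisting of eigenvectors. The scheme $M^D$ is cut out by those of non-trivial weight, so it is regular. A finite birational map onto a normal scheme is an isomorphism.

(2) Put $r=\dim O$. Near $y$, the scheme $O\cap M^D$ is the reduced point $y$. So we can choose functions $f_1,\dots,f_r$ near $y$ which vanish on $M^D$ and restrict to local coordinates on $O$. Let $Y$ be their zero scheme. The orbit map $\calG_k\to O$ is smooth by \S\ref{ss:cells}(b). By the fiberwise criterion, the $M$-morphism
$$
\calG\times M\dashrightarrow\A^r_M,\qquad (g,z)\mapsto\bigl(f(g^{-1}z),z\bigr)
$$
is smooth at $(1,y)$. Restricting to the zero section, we see that the action map $\calG\times Y\to M$ is smooth at $(1,y)$. Thus $Y$ is normal at $y$, of dimension $\dim M-r=\dim M_L$. It contains the image of $M_L$, so near $y$ it equals this image and is isomorphic to $M_L$. Hence $Y$, and then $M$, is regular at $y$.
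\end{proof}

When $G$ is absolutely simple, we call an absolute root \emph{rational} if it is fixed by $I$. If $G$ is not odd unitary, the rational roots are elements of $\Sigma$, and they generate its root lattice. We call such a root \emph{integral} if it lies in $\Sigma_x$.

\begin{cor}\label{cor:tests}
Suppose $M$ is regular.
\begin{enumerate}
\item[(a)] Two weights with the same image in $X_*(T)_I$ are Galois conjugate over $E$.
\end{enumerate}
Suppose moreover that $G$ is absolutely simple and not odd unitary. Let $\alpha,\beta$ be rational roots and $\lambda$ a weight.
\begin{enumerate}
\item[(b)] If $\alpha(\lambda)=1$ and $\lambda$ is not fixed by $I$, then $\alpha$ is integral.
\item[(c)] If $\alpha(\lambda)=\beta(\lambda)=1$ and $\alpha,\beta$ are orthogonal, then $\alpha$ or $\beta$ is integral.
\end{enumerate}
\end{cor}
\begin{proof}
We apply Proposition \ref{prop:levi}(1), and write $\pi$ for a uniformizer of $F$.

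(a) Take $D=S$. The model $M_T$ is the spectrum of the ring of integers of the field of definition of $\lambda$, and its closed point maps to $t^{\bar\lambda}$. Two connected components of $M^S$ which meet are equal.

(b) Take $D=\ker\alpha$, so that $L_\ad=\PGL_2$. If $\alpha$ is not integral, $M_L$ has a chart $uv=\pi$ over the field of definition of $\lambda$. This field is ramified over $F$, so $M_L$ is not regular.

(c) Take $D=\ker\alpha\cap\ker\beta$. No element $i\alpha+j\beta$ with $ij\neq0$ lies in $\Phi$. For split $G$, the root $|i|\alpha+|j|\beta$ would contradict that $\lambda$ is minuscule. For non-split $G$, the roots $\alpha,\beta$ are already long in $\Phi$. Hence $L_\ad=\PGL_2\times\PGL_2$. If neither root is integral, $M_L$ has a chart $uv=u'v'=\pi$, which is not regular.
\end{proof}

\subsection{}
We show that the list in Theorem \ref{thm:regular} is complete for $m=1$. By (M2) we may take $G=H$. Assume $M$ is regular but not smooth. We use the standard coordinates on the apartment. Congruences are modulo $\Z$, and $x$ is normalized by automorphisms of $(G,\mu)$.

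First let $G$ be split, so that $x$ is not special. There is nothing to prove for $(A_{n-1},\omega_1)$. In the other cases we apply Corollary \ref{cor:tests}(c). We use the fact that a complete multipartite graph on $n\geq4$ vertices without two disjoint edges has a part with at least $n-1$ vertices.

\begin{itemize}
\item $(A_{n-1},\omega_i)$, $2\leq i\leq n-2$. There are no two disjoint pairs of incongruent coordinates. So all coordinates but one are congruent, and the facet is $\{0,1\}$.
\item $(B_n,\omega_1)$ and $(D_n,\omega_1)$. The roots $e_i\pm e_j$ give $x_i\equiv\pm x_j$ for all $i,j$. So $x=(c,\dots,c)$ with $0\le c\leq\frac12$. The facet is $\{0,n\}$, or possibly $\{n\}$ in type $B_n$.
\item $(C_n,\omega_n)$. If $2e_1$ is not integral, then all roots in the other coordinates are. If all $2e_i$ are integral, the coordinates fall into two congruence classes, and one of these has at most one element. In both cases $x=(c,0,\dots,0)$, and the facet is $\{0,1\}$ or $\{1\}$.
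\item $(D_n,\omega_n)$, $n\geq5$. Join $i$ and $j$ if one of $e_i\pm e_j$ is not integral. They are not joined exactly when $x_i\equiv x_j\in\frac12\Z$, and there are no two disjoint edges. So $x=(c,0,\dots,0)$ and the facet is $\{0,1\}$. For $n=4$, triality reduces us to $\omega_1$.
\item $E_6$ and $E_7$. The Weyl group is transitive on ordered pairs of orthogonal roots. One such pair, a simple root and the highest root, takes the value $1$ on $\mu$. So no two non-integral roots are orthogonal. Let $\alpha_1$ be non-integral, and extend it to four orthogonal roots $\alpha_1,\dots,\alpha_4$ in a subsystem of type $D_4$. Then $\alpha_2,\alpha_3,\alpha_4$ are integral. The orthogonal roots $\frac12(\alpha_1+\alpha_2\pm(\alpha_3+\alpha_4))$ are then both non-integral, a contradiction.
\end{itemize}

Now let $G$ be non-split, with splitting field $F'$. Either $E=F$ and $[F':F]=2$, or $E=F'$. By Corollary \ref{cor:tests}(a), at most $[F':E]$ weights have the same image. This excludes the triality group, where two weights map to $0$, and $E_6$, where three do.

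For $\PU_{r+s}$ of signature $(r,s)$ with $r\leq s$, the weights are the $r$-element subsets of $\{\pm1,\dots,\pm n\}$, with $0$ adjoined if $r+s$ is odd. A pair $\{i,-i\}$ contributes nothing to the image. If $2\le r<s$, then $E=F'$ and the weights $\{1,\dots,r-2,i,-i\}$ for $i=r-1,r$ have the same image. If $r=s\geq4$, then six weights have the same image. The following cases remain.

\begin{itemize}
\item Signature $(1,2n)$. The weight $\{0\}$ is defined over $E=F'$, and gives a section of $M$ through the closed orbit. A regular flat scheme is smooth along a section, so $M$ is smooth. This was excluded.
\item Signature $(1,2n-1)$, and the spin coweights of $\PSO_{2n+2}$. Here $E\neq F$, so no weight is fixed by $I$. By Corollary \ref{cor:tests}(b), $x$ is special. Since $\bar\mu$ is minuscule for $\Sigma$, the model is again smooth.
\item Signature $(3,3)$. The rational root $e_i-e_{-i}$ takes the value $1$ on the weight $\{i,j,-j\}$, which is not fixed by $I$. So $x$ is special.
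\item $(\PSO_{2n+2},\omega_1)$ with $n\geq2$, which includes the signature $(2,2)$. The roots $e_i\pm e_j$ with $i,j\leq n$ are rational. As in the split case, $x=(c,\dots,c)$, and the facet is $\{0\}$ or $\{0,n\}$.
\end{itemize}

\subsection{}
Conversely, the models in (1) are semi-stable by \cite[Theorem 1.3]{HPR}, hence regular. We check (2) and (3).

Let $\Lambda$ be a quadratic lattice which has colength at most one in its dual. By \cite[Proposition 12.7]{HPR}, the corresponding local model for $\omega_1$ is the quadric of isotropic lines in $\Lambda$. If the colength is one, this quadric is smooth except at one point, where it has an equation $q=\pi$ with $q$ a quadratic form. So it is regular. This settles $(B_n,\omega_1,\{n\})$, and the facet $\{0\}$ for $\PSO_{2n+2}$.

For the facet $\{0,n\}$ of $\PSO_{2n+2}$, the two vertices give the quadrics
$$
Q_0\colon\ \sum u_iv_i+z^2-\pi w^2=0,\qquad Q_n\colon\ \sum u_iv_i+\pi z^2-w^2=0 .
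$$
Their generic fibers are identified by $(u:z:w:v)\mapsto(u:z:\pi w:\pi v)$. By (M2), $M$ is finite and birational over the closure of the graph of this map. That closure is the blow-up of $Q_0$ along the ideal $(u,z,\pi)$, which defines a projective space over $k$. The blow-up of a regular scheme along a regular center is regular. So it equals $M$.

The two remaining cases follow from Proposition \ref{prop:levi}(2). In both, $L$ is a Levi subgroup with reflex field $F$, and $D$ is its split central torus.

For $(C_n,\omega_n,\{1\})$ take $x=(\frac12,0,\dots,0)$ and $y=(\frac12,0,\frac12,\dots,\frac12)$. Let $L$ have the root system $C_2$ in the first two coordinates, and take $\lambda=(\frac12,\dots,\frac12)$. Then $M_L$ is the regular quadric of $(B_2,\omega_1,\{2\})$, of relative dimension $3$, and it contains $y$. No wall strictly separates $x$ from $y$, so the orbit $O$ of $y$ is closed. Up to sign, the weights of $T_yO$ are $2e_j$, $e_j\pm e_2$ and $e_j+e_l$ with $3\le j<l$ in the last case and $j\geq 3$ in the others. None is a root of $L$, and their number is $3(n-2)+\binom{n-2}2=\binom{n+1}2-3$, as required.

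For the signature $(3,3)$ we have $\Sigma=B_3$ and $\bar\mu=(1,1,1)$, and $M$ has relative dimension $9$. The closed orbit is that of $y=x+e_1$, and has dimension $5$. Let $L$ correspond to the last two coordinates, and take $\lambda=\{1,2,3\}$. Then $L_\ad=\PU_4=\PSO_6$ with signature $(2,2)$. So $M_L$ is a regular quadric of relative dimension $4$ containing $y$. The weights of $T_yO$ all involve $e_1$, so they are non-trivial on $D$.

\subsection{}
Finally let $m\geq2$. Let $\Psi$ be the set of embeddings $\varphi$ of $K$ over $F$ with $\mu_\varphi\neq0$. Suppose $M$ is regular. We first determine $H$ and $\mu$.

Let $\Omega_\varphi\subset X_*(T)_I$ be the image of the set of conjugates of $\mu_\varphi$. For $\alpha\in\Sigma$, put
$$
\Omega_\varphi^\alpha=\{\nu\in\Omega_\varphi\mid\nu-\alpha^\vee\in\Omega_\varphi\}.
$$
This set contains every $\nu\in\Omega_\varphi$ with $\alpha(\nu)>0$. Indeed, $\alpha$ is a positive multiple of the sum of an orbit of absolute roots whose coroots map to $\alpha^\vee$, and one of these takes the value $1$ on a given lift of $\nu$. In particular $\Omega_\varphi^\alpha$ is not empty.

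By Corollary \ref{cor:tests}(a), the image $\sum_\varphi\bar\lambda_\varphi$ of a weight determines the multiset of pairs $(\bar\mu_\varphi,\bar\lambda_\varphi)$. Take $\varphi\neq\varphi'$ in $\Psi$, and $\nu\in\Omega^\alpha_\varphi$, $\nu'\in\Omega^\alpha_{\varphi'}$. Comparing $(\nu,\nu'-\alpha^\vee)$ with $(\nu-\alpha^\vee,\nu')$ gives $\bar\mu_\varphi=\bar\mu_{\varphi'}$ and $\nu=\nu'$. So each $\Omega_\varphi^\alpha$ has a single element.

If $\alpha(\bar\mu_\varphi)>0$, this set contains both $\bar\mu_\varphi$ and $s_\alpha\bar\mu_\varphi+\alpha^\vee$, so $\alpha(\bar\mu_\varphi)=1$. If also $\beta(\bar\mu_\varphi)=1$ with $\beta$ orthogonal to $\alpha$, it would contain $s_\beta\bar\mu_\varphi$. Hence $\bar\mu_\varphi$ is minuscule for $\Sigma$, and no two orthogonal roots take the value $1$ on it. Among minuscule coweights this leaves only $\omega_1$ and $\omega_{n-1}$ in type $A_{n-1}$. The group $\PU_3$ has no non-zero minuscule element in $X_*(T)_I$. So $H=\PGL_n$, and we may assume $\mu_\varphi=\omega_1$ for all $\varphi\in\Psi$.

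The next proposition completes the proof of Theorem \ref{thm:regular}.

\begin{prop}
Let $H=\PGL_n$, $m\geq 2$ and $\mu_\varphi=\omega_1$ for all $\varphi\in\Psi$. Then $M$ is regular exactly in the cases listed in Theorem \ref{thm:regular}(4).
\end{prop}
\begin{proof}
By (M2) we may replace $H$ by $\GL_n$. Let $\varpi$ be a uniformizer of $K$, and put
$$
Q(u)=\prod_{\varphi\in\Psi}(u-\varphi(\varpi))=u^m+a_1u^{m-1}+\dots+a_m\in\calO_E[u].
$$
All the $a_i$ lie in the maximal ideal, and $a_m$ is a uniformizer if and only if $[K:F]=m[E:F]$.

Let $(\Lambda_j)_{j\in\Z}$ be the standard lattice chain in $K^n$, with $\varpi\Lambda_j=\Lambda_{j-n}$. The facet is given by a subset $J=J+n$ of $\Z$; put $r=|J/n\Z|$. Let $N$ be the $\calO_E$-scheme of compatible periodic systems of $\calO_K$-linear quotients of the $\Lambda_j$, $j\in J$, which are locally free of rank $m$ over the base and on which $\varpi$ has characteristic polynomial $Q$. By (M2) there is a finite map $M\to N$ which is an isomorphism on generic fibers.

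The sum of the quotients over $J/n\Z$ carries an operator $X$ of degree one, given by the transition maps, with $X^r=\varpi$. It is a representation of the cyclic quiver with $r$ vertices and dimension vector $(m,\dots,m)$. Let $c_1,\dots,c_m$ be the coefficients of the characteristic polynomial of $X^r$ at one vertex, and let $\mathcal R\subset\A^{rm^2}_{\calO_E}$ be defined by the equations $c_i=a_i$. A point of $N$ together with bases of the quotients is the same as a point of $\mathcal R$ together with $n$ generators of prescribed degrees. So a $\GL_m^r$-torsor over $N$ is smooth over $\mathcal R$.

At a nilpotent $X$ we have
$$
dc_i=-\mathrm{tr}(X^{ri-1}dX).
$$
Thus $dc_i\neq0$ exactly when $X^{ri-1}\neq0$, and the non-zero $dc_i$ are linearly independent.

A point of $\mathcal R(k)$ is a direct sum of strings, that is, of modules $k[X]/(X^l)$ with a homogeneous generator. So there are finitely many orbits. A longest string has an $m$-dimensional space of homomorphisms to the whole representation, and each other string contributes at least its identity. Hence every orbit has dimension at most $rm^2-m$, with equality only for a single string. It follows that $\mathcal R$ is a flat complete intersection in whose special fiber the single strings are dense. It is smooth at these points by the formula for $dc_i$, and its generic fiber is smooth. So $\mathcal R$ and $N$ are normal, and $M=N$.

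The quotients $\Lambda_j/\Lambda_{j-m}$ give a point of the closed orbit. At this point $X^l\neq0$ exactly when $l<\kappa$, where $\kappa\le m$ is the largest number of elements of $J$ among $m$ consecutive integers. As $m,n\geq2$, we have $\kappa<rm$, so $dc_m=0$. Center the coordinates at a nilpotent lift of $X$ to $\calO_E$. Then $c_i-a_i\equiv dc_i-a_i$ modulo the square of the maximal ideal. The scheme is regular if and only if these $m$ classes are independent. This means that $a_m$ is a uniformizer and $\kappa\geq r(m-1)$.

For $m=2$, the inequality says that $r=1$, or that $r=2$ and $J$ contains two consecutive integers. For $m\geq3$ it forces $r=1$ and $\lceil m/n\rceil\geq m-1$, that is, $m=3$ and $n=2$.
\end{proof}

\begin{remark}
For a product of simple groups as above, $M$ is the product of the base changes to $\calO_E$ of the local models of the factors. The special fiber of a regular model has embedding dimension at most one more than its dimension, and a ramified base change of a non-smooth model is not regular. So $M$ is regular if and only if either all factors are smooth, or exactly one is not, and this one appears in Theorem \ref{thm:regular} and has reflex field $E$. We have not treated $p=2$ or the wild triality groups for $p=3$; the restriction concerns Theorem \ref{thm:regular} only.
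\end{remark}

\end{document}
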